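# Strategy-proof merging operators: an exact classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Everaere, Konieczny and Marquis gave sufficient conditions for a distance-based merging operator to be strategy-proof. We determine all strategy-proof operators that satisfy the standard IC postulates, for each of their three satisfaction indexes.

For the weak drastic and probabilistic indexes there is exactly one such operator. Every other IC operator is manipulable with three agents and no constraint. For the strong drastic index the strategy-proof operators are exactly the GMin operators of the ultrametrics $d(x,y)=\max(\delta(x),\delta(y))$.

We also prove converses to the known results on two agents and on complete bases, and show that every majority IC operator is a sum-of-distances operator. Finally, we strengthen the characterization of approval voting due to Brandl and Peters.

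## 1. Setting

Let $W$ be a finite set of at least two worlds. Bases and constraints are identified with their nonempty sets of models, so $\top=W$. A base is *complete* if it is a singleton.

A *profile* is a finite multiset of bases, written additively. In a profile, $x$ stands for $\{x\}$ and $\bar x$ for $W\setminus\{x\}$. The empty profile ties all worlds. Let $a_E(x)$, the number of *approvals* of $x$, be the number of bases of $E$ that contain $x$.

An *IC operator* [10] assigns a nonempty set $\Delta_\mu(E)\subseteq\mu$ to each profile $E$ and constraint $\mu$, subject to the following postulates. (IC0, IC1 and IC3 are built into the notation.)

- **IC2.** $\Delta_\mu(E)=\mu\cap\bigcap E$ if this set is nonempty.
- **IC4.** If $K,M\subseteq\mu$, then $\Delta_\mu(K+M)$ meets $K$ iff it meets $M$.
- **IC5–6.** $\Delta_\mu(E+E')=\Delta_\mu(E)\cap\Delta_\mu(E')$ if this set is nonempty.
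- **IC7–8.** $\Delta_{\mu\cap\nu}(E)=\Delta_\mu(E)\cap\nu$ if this set is nonempty.

It is a *majority* operator if for all $E,E',\mu$ there is an $N$ with $\Delta_\mu(E+NE')\subseteq\Delta_\mu(E')$.

A *pseudo-distance* $d$ is a symmetric nonnegative function that vanishes exactly on the diagonal. Put $d(x,K)=\min_{y\in K}d(x,y)$. The following IC operators [5, 10] select the worlds $x\in\mu$ with the smallest list $(d(x,K))_{K\in E}$.

- $\Delta^{d,\Sigma}$ compares the sums of the lists.
- $\Delta^{d,\mathrm{GMax}}$ sorts the lists decreasingly and compares them lexicographically.
- $\Delta^{d,\mathrm{GMin}}$ sorts the lists increasingly and compares them lexicographically.

The *drastic operator* selects the worlds of $\mu$ that maximize $a_E$.

A *rule* $F$ assigns a nonempty subset of $W$ to each profile. It is:

- *faithful* if $F(K)=K$;
- *consistent* if $F(E+E')=F(E)\cap F(E')$ whenever this set is nonempty;
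- *fair* if $F(K+M)$ meets $K$ iff it meets $M$;
- *neutral* if it commutes with all permutations of $W$.

For an IC operator, $\Delta_\top$ is faithful, consistent and fair. *Approval voting* (AV) is the drastic operator with $\mu=\top$.

The weak drastic, strong drastic and probabilistic indexes of [4] are

$$i_w(K,R)=\mathbf 1[K\cap R\ne\emptyset],\qquad i_s(K,R)=\mathbf 1[R\subseteq K],\qquad i_p(K,R)=\frac{|K\cap R|}{|R|}.$$

An operator is *strategy-proof* for an index $i$ if

$$i(K,\Delta_\mu(E+K'))\le i(K,\Delta_\mu(E+K))\quad\text{for all }E,K,K',\mu.$$

We write w-SP, s-SP and p-SP, and use the same terms for rules. "For $n$ agents" restricts the condition to $|E|+1\le n$. "For complete bases" restricts only the true base $K$. Since $i_p>0$ iff $i_w=1$, and $i_p=1$ iff $i_s=1$, p-SP implies w-SP and s-SP under the same restrictions.

## 2. Results

### Previous work

The main general result of Everaere, Konieczny and Marquis [4, Theorem 2] has three parts.

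1. Operators based on the drastic distance, in particular the drastic operator, are SP for all three indexes.
2. If $d$ is a metric, then $\Delta^{d,\Sigma}_\top$ is w-SP and s-SP for two agents.
3. If $d$ is a metric, then $\Delta^{d,\Sigma}$ is SP for complete bases, for all three indexes.

Their negative results concern individual operators, and they leave coalitions as a question for further work. They obtained restricted strategy-proofness results for GMin operators in [5].

The drastic operator has since been characterized by an independence axiom [9] and by a cancellation axiom [3]. Other notions of manipulation in merging are studied in [8, 11].

The strongest converses I know come from voting theory. Strengthening a theorem of Fishburn [6], Brandl and Peters [2] showed that AV is the only non-trivial, neutral, consistent rule that is strategy-proof in Kelly's sense. Here *non-trivial* means not constantly $W$, and Kelly's condition is the conjunction of w-SP and s-SP. Vorsatz [13] gives another characterization that uses neutrality.

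Neutrality already excludes the usual Hamming-distance operators, so these theorems do not classify merging operators. They also do not separate the two drastic indexes, which turn out to behave differently.

### New results

**Theorem A.** For an IC operator $\Delta$, the following are equivalent:

- (a) $\Delta$ is the drastic operator;
- (b) $\Delta$ is p-SP;
- (c) $\Delta$ is w-SP for two agents;
- (d) $\Delta_\top$ is w-SP for three agents.

More generally, every faithful, consistent, fair rule that is w-SP for three agents is AV.

The implication (a)⇒(b) is from [4]. By part 2 above, "three" cannot be replaced by "two" in (d).

A *level function* is a map $\delta:W\to(0,\infty)$ whose minimum is attained at least twice. Put

$$d_\delta(x,y)=\max(\delta(x),\delta(y))\quad(x\ne y),\qquad \Gamma^\delta=\Delta^{d_\delta,\mathrm{GMin}}.$$

A constant $\delta$ gives the drastic operator.

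**Theorem B.** Let $\Delta$ be an IC operator.

1. For each $n\ge2$, $\Delta$ is s-SP for $n$ agents iff it agrees with some $\Gamma^\delta$, under all constraints, on all profiles of at most $n$ bases.
2. $\Delta$ is s-SP iff $\Delta_\top$ is s-SP iff $\Delta=\Gamma^\delta$ for some $\delta$. More generally, the faithful, consistent, fair, s-SP rules are exactly the rules $\Gamma^\delta_\top$.
3. On $m$ worlds there are exactly $B_m-mB_{m-1}$ s-SP IC operators, where $B_m$ is the number of total preorders on $m$ points. For two propositional variables there are 23.

The next theorem gives an exact condition behind parts 2 and 3, valid for all IC operators.

**Theorem C.** For an IC operator $\Delta$, the following are equivalent:

- (a) $x\in\Delta_\top(x+y)$ for all worlds $x,y$;
- (b) $\Delta_\top$ is s-SP for two agents;
- (c) $\Delta$ is s-SP for complete bases;
- (d) $\Delta$ is p-SP for complete bases.

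These conditions imply w-SP in both restricted settings.

For $\Delta^{d,\Sigma}$, condition (a) is the triangle inequality. For $\Delta^{d,\mathrm{GMax}}$ it is the ultrametric inequality. For $\Delta^{d,\mathrm{GMin}}$ it always holds.

**Theorem D.** Every majority IC operator equals $\Delta^{d,\Sigma}$ for some pseudo-distance $d$. For each of the three indexes, with or without constraints, it is SP for complete bases iff $d$ is a metric.

**Theorem E.** Let $F$ be a consistent rule that is w-SP **or** s-SP. Then $F=\mathrm{AV}$ in each of the following cases:

1. $F$ is faithful, and any two worlds are exchanged by some permutation that commutes with $F$;
2. $F$ is neutral and non-trivial.

Thus either half of Kelly's condition suffices in the Brandl–Peters theorem. In the propositional setting, the symmetry in case 1 already follows from invariance under negating variables.

Section 8 derives consequences for sum operators, for the Dalal index and for coalitions.

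## 3. Tools

A *ranking system* assigns to each profile a total preorder $\succeq_E$ on $W$, with larger meaning better, such that:

- **R1.** The $\succeq_K$-maximal worlds are exactly those of $K$.
- **R2.** If $x\succeq_Ey$ and $x\succeq_{E'}y$, then $x\succeq_{E+E'}y$. The conclusion is strict if either premise is strict.

Its operator selects the $\succeq_E$-maximal worlds of $\mu$. By the representation theorem of Konieczny and Pino Pérez [10], the IC operators are exactly the operators of the ranking systems that also satisfy:

- **R3.** For all $K,M$ and $x\in K$, there is $y\in M$ with $y\succeq_{K+M}x$.

We constantly use two consequences of R2. Adding or removing a profile that ties $x$ and $y$ does not change their comparison. Neither does multiplying a profile by a positive integer. By R1, a base that contains both worlds ties them.

An *$(x,y)$-opposed pair* is a profile $K+M$ with $x\in K\setminus M$ and $y\in M\setminus K$. Relative to $x\ne y$, every profile splits into the following *pieces*:

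- opposed pairs;
- bases containing both worlds;
- bases containing neither;
- $|a_E(x)-a_E(y)|$ leftover bases, each containing the more approved world and not the other.

**Lemma 1.** Consider the operator of a ranking system, and let $x\in K$ and $y\notin K$.

- If it is w-SP for $|E|+1$ agents, then $x\succeq_{E+K'}y$ implies $x\succeq_{E+K}y$.
- If it is s-SP for $|E|+1$ agents, then $x\succ_{E+K'}y$ implies $x\succ_{E+K}y$.

Conversely, if the second implication always holds, the operator is s-SP.

*Proof.* For the two implications, take $\mu=\{x,y\}$. For the converse, let $x\in\Delta_\mu(E+K')\subseteq K$. Then $x$ strictly beats every world of $\mu\setminus K$ at $E+K'$, hence also at $E+K$. ∎

**Lemma 2.** For an IC operator, let $x\in K$ and $y\notin K$. Then $y\succeq_{K+y}x$, with a tie iff $x$ is $\succeq_y$-maximal in $K$. In particular, $x+y$ ties $x$ and $y$.

*Proof.* By R3 in both directions, $y$ ties with the best worlds of $K$ at $K+y$. On $K$, the orders $\succeq_{K+y}$ and $\succeq_y$ agree. ∎

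**Lemma 3.** Suppose that in a ranking system, for all $x\ne y$, every $(x,y)$-opposed pair ties $x$ and $y$. Then its operator is the drastic operator.

*Proof.* Let $J$ contain neither $x$ nor $y$, and pick $c\in J$. The profile $\{x,y\}+J$ is both $(x,c)$-opposed and $(y,c)$-opposed. It therefore ties $x$ and $y$, and so does $J$. Thus all pieces except the leftover bases are ties. The claim follows from R1 and R2. ∎

For an IC operator, constraints can be simulated by extra agents:

$$\Delta_\top(E+N\mu)\subseteq\mu\quad\Longrightarrow\quad\Delta_\mu(E)=\Delta_\mu(E+N\mu)=\Delta_\top(E+N\mu).\tag{1}$$

The next lemma uses this idea to build a ranking system from a rule.

**Lemma 4.** Let $F$ be faithful, consistent, and w-SP or s-SP. Suppose that for each base $K$ and world $z$ there is a profile $P$ with $z\in F(K+P)$.

Then, for all large $N$, $F(E+N\mu)$ is a fixed subset $F_\mu(E)$ of $\mu$. This defines the operator of a ranking system. It is SP for the same index, and $F_\top=F$.

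*Proof.* Fix $z\in\mu$. Apply the hypothesis to each base of $E$, add the resulting profiles, and add the base $\{z\}$. This gives a profile $P$ with $F(E+P)=\{z\}$.

Replace the bases of $P$ by $\mu$, one at a time. By strategy-proofness, the index of an agent with true base $\mu$ stays equal to 1. Hence $F(E+|P|\mu)$ meets $\mu$. By consistency,

$$F(E+N\mu)=F(E+|P|\mu)\cap\mu\qquad(N>|P|).$$

So $F_\mu$ is well defined and $F_\top=F$. Each $F_\mu$ inherits consistency and strategy-proofness.

Suppose $\nu\subseteq\mu$ meets $F_\mu(E)$. Computing $F(E+N\mu+N\nu)$ in two ways gives $F_\nu(E)=F_\mu(E)\cap\nu$. This is Arrow's choice axiom [1].

Define $x\succeq_Ey$ iff $x\in F_{\{x,y\}}(E)$. By the choice axiom, each world of $F_\mu(E)$ is weakly above every world of $\mu$. Also, any world of $\mu$ that is weakly above a member of $F_\mu(E)$ belongs to $F_\mu(E)$. Applied to triples, these two facts give transitivity. They also show that $F_\mu(E)$ is the set of maximal worlds of $\mu$. Faithfulness gives R1 and consistency gives R2. ∎

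## 4. Proof of Theorem A

The implication (a)⇒(b) is [4, Theorem 2], and (b) implies (c) and (d).

**(c)⇒(a).** Let $K+M$ be $(x,y)$-opposed. Lemma 2 gives $y\succeq_{K+y}x$, so Lemma 1 gives $y\succeq_{K+M}x$. By symmetry the pair ties $x$ and $y$. Apply Lemma 3.

**The statement about rules.** Let $F$ be faithful, consistent, fair and w-SP for three agents.

*Step 1: $x,y\in F(x+y)$ for all $x\ne y$.*

For every $z$, the set $F(\bar z+z)$ meets one of its two bases. By fairness it contains $z$.

Suppose that $x\notin F(\bar y+y)$. Then $F(\bar y+y+\{x,y\})=\{y\}$. The agent with true base $\bar y$ has index 0, and must still have index 0 after reporting $\{x\}$. Thus

$$F(x+y+\{x,y\})=\{y\}.$$

If also $y\notin F(\bar x+x)$, the same set would equal $\{x\}$, a contradiction.

So, after exchanging names if necessary, $x\in F(\bar y+y)$. Strategy-proofness for the true base $\{x\}$ gives $x\in F(x+y)$. Fairness then gives $y\in F(x+y)$.

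*Step 2: $K\cup M\subseteq F(K+M)$ for disjoint $K,M$.*

Let $x\in K$. By Step 1, an agent with true base $M$ who faces $\{x\}$ obtains index 1 by reporting a single world of $M$. So $F(x+M)$ meets $M$, and by fairness it contains $x$.

By strategy-proofness, $F(K+M)$ therefore meets $K$. By fairness it contains some $y\in M$. Since $x\in F(x+M+\{x,y\})$, strategy-proofness shows that

$$F(K+M+\{x,y\})=F(K+M)\cap\{x,y\}$$

meets $K$. Hence $x\in F(K+M)$. The argument for worlds of $M$ is symmetric.

*Step 3: $F=\mathrm{AV}$.*

This step follows the argument of Brandl and Peters [2]. Let $x\in\mathrm{AV}(E)$ and $y\in F(E)$. It suffices to show that $x\in F(E)$ and $y\in\mathrm{AV}(E)$, and we may assume $x\ne y$.

Form a profile $P$ containing:

- one copy of $\{y\}$ for each base of $E$ that contains $x$ but not $y$;
- one copy of $\{x\}$ for each base that contains $y$ but not $x$;
- one copy of $\{x,y\}$ for each base that contains neither.

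By Step 2 and consistency, $x,y\in F(E+P)$.

The profile $P$ has at least as many copies of $\{y\}$ as of $\{x\}$. So $y\in F(P)$, and $x\in F(P)$ only if the two numbers are equal. Since $y$ lies in both $F(E)$ and $F(P)$, we have $F(E+P)=F(E)\cap F(P)$. Hence $x\in F(E)$ and $a_E(y)=a_E(x)$.

**(d)⇒(a).** We have shown that $\Delta_\top=\mathrm{AV}$. Apply (1) with $N>|E|$. ∎

## 5. Proof of Theorem B

Write $\delta(K)=\min_{c\in K}\delta(c)$. For $z\notin K$ we have $d_\delta(z,K)=\max(\delta(z),\delta(K))$.

### 5.1 The operators $\Gamma^\delta$ are strategy-proof

**Lemma 5.** Let $x\ne y$ and $\delta(y)\le\delta(x)$. The ranking of $\Gamma^\delta$ is as follows.

- (i) If $a_E(x)\ne a_E(y)$, the more approved world is strictly better.
- (ii) If $a_E(x)=a_E(y)$, then $y\succeq_Ex$. This is strict iff $\delta(y)<\delta(x)$ and $E$ has a base $K$ with $y\notin K$ and $\delta(K)<\delta(x)$.

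Statement (ii) also holds for $\Delta^{d_\delta,\Sigma}$.

*Proof.* For (i), count the zeros in the two lists of distances.

For (ii), by R2 it suffices to check each piece.

- A base containing both worlds is a tie.
- For a base $J$ containing neither, the distances of $y$ and $x$ are $\max(\delta(y),\delta(J))$ and $\max(\delta(x),\delta(J))$.
- For an $(x,y)$-opposed pair $K+M$, the nonzero distance of $y$ is $\max(\delta(y),\delta(K))\le\delta(x)$, and that of $x$ is $\delta(x)$.

Each case agrees with (ii). ∎

To apply Lemma 1, let $u\in K$ and $v\notin K$, and suppose $u\succ_{E+K'}v$. The approval margin of $u$ over $v$ is nonnegative at $E+K'$, and it is at least as large at $E+K$. If it is positive at $E+K$, then $u\succ_{E+K}v$.

Otherwise both margins are zero, so $u\in K'$ and $v\notin K'$. By (ii), $\delta(u)<\delta(v)$, and some base $J$ of $E+K'$ has $u\notin J$ and $\delta(J)<\delta(v)$. Since $u\in K'$, this base belongs to $E$. So (ii) again gives $u\succ_{E+K}v$.

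Thus $\Gamma^\delta$ is s-SP. This proves sufficiency in parts 1 and 2.

### 5.2 Necessity in part 1

Let $\Delta$ be an IC operator that is s-SP for $n\ge2$ agents. Steps 1–4 use strategy-proofness for two agents only.

**Step 1: opposed pairs.** Let $K+M$ be $(x,y)$-opposed. Both $M$ and $\{y\}$ contain $y$ and omit $x$. Lemma 1, applied in both directions, and Lemma 2 give

$$y\succ_{K+M}x\iff y\succ_{K+y}x\iff c\succ_yx\ \text{ for some }c\in K.\tag{2}$$

**Step 2: the level function.** Write $y\lhd x$ if $x\ne y$ and $x$ is not $\succeq_y$-maximal in $\bar y$.

The relation $\lhd$ is asymmetric. Otherwise (2) would make each of $x,y$ strictly better than the other at $\bar y+\bar x$.

For distinct $x,y,z$, Lemma 2 shows that

$$\succeq_{x+y+z}\ \text{ agrees with }\ \succeq_z\ \text{ on }\{x,y\},\tag{3}$$

and similarly for the other two pairs.

Suppose $y\lhd x$, but neither $y\lhd z$ nor $z\lhd x$. Then the three worlds are distinct, and:

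- $z\succ_yx$, because $z$ is $\succeq_y$-maximal in $\bar y$ and $x$ is not;
- $x\succeq_zy$, because $z\lhd x$ fails;
- $y\succeq_xz$, because $x\lhd y$ fails by asymmetry.

By (3), $z\succ x\succeq y\succeq z$ at $x+y+z$, a contradiction.

So $\lhd$ is a strict weak order. Choose $\delta:W\to(0,\infty)$ with $y\lhd x$ iff $\delta(y)<\delta(x)$. If $y$ minimizes $\delta$, then so does any $\succeq_y$-maximal world of $\bar y$. Hence $\delta$ is a level function. Put $d=d_\delta$.

**Step 3: complete bases.** We claim that for distinct $x,y,z$,

$$x\succeq_zy\iff d(x,z)\le d(y,z).$$

Name the three worlds $p,q,r$ so that $\delta(p)\le\delta(q)\le\delta(r)$. Both $p$ and $q$ are $\succeq_r$-maximal in $\bar r$. The world $p$ is $\succeq_q$-maximal in $\bar q$, and $r$ is so iff $\delta(r)=\delta(q)$.

By (3), the ranking at $p+q+r$ is therefore $p\sim q\sim r$ if $\delta(q)=\delta(r)$, and $p\sim q\succ r$ otherwise. Since $d(p,q)=\delta(q)$ and $d(p,r)=d(q,r)=\delta(r)$, a second use of (3) proves the claim.

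Thus (2) becomes, for every $(x,y)$-opposed pair $K+M$,

$$y\succ_{K+M}x\iff d(y,K)<d(y,x).\tag{4}$$

**Step 4: bases containing neither world.** Let $x,y\notin J$ be distinct, and let $c$ minimize $\delta$ on $J$. Then $d(x,J)=d(x,c)$ and $d(y,J)=d(y,c)$.

Apply (4) at the profile $\{x,y\}+J$, to $x,c$ and to $y,c$. It shows that:

- $c\succeq x$ and $c\succeq y$;
- $c\succ x$ iff $d(c,y)<d(c,x)$;
- $c\succ y$ iff $d(c,x)<d(c,y)$.

Removing the base $\{x,y\}$, we obtain

$$x\succeq_Jy\iff d(x,J)\le d(y,J).\tag{5}$$

From now on let $x\ne y$ and $\delta(y)\le\delta(x)$. By (4) and (5), $\Delta$ satisfies Lemma 5(ii) on each opposed pair and on each base containing both worlds or neither. By R2 it satisfies (ii) on every profile with $a_E(x)=a_E(y)$. Adding leftover bases gives $y\succ_Ex$ whenever $a_E(y)>a_E(x)$.

It remains to prove that $x\succ_Ey$ when $a_E(x)>a_E(y)$ and $|E|\le n$.

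**Step 5: one approval outweighs the bases containing neither world.** We claim that

$$x\succ_{x+jJ}y\qquad\text{whenever }x,y\notin J\text{ and }0\le j\le n-1.\tag{6}$$

This is immediate if $x\succeq_Jy$. Otherwise let $c$ minimize $\delta$ on $J$. By (5), both $\delta(c)$ and $\delta(y)$ are smaller than $\delta(x)$.

Put $K=\{x,c\}$ and $B=\{x,y\}$. We have the following ties.

- $J+B$ and $K+B$ tie $c$ and $y$. This follows from (4), since $d(c,B)=d(y,J)=d(y,K)=d(c,y)$.
- $\{x\}$ ties $c$ and $y$, by Step 3.
- $K$ ties $x$ and $c$, by R1.
- $J+x$ ties $x$ and $c$, by Lemma 2 and Step 3.

We prove (6) by induction on $j$. The case $j=0$ is R1. Assume (6) for some $j\le n-2$. Lemma 1 gives $x\succ y$ at $K+jJ$.

Put $G=jJ+(j+1)B$. Then $x\succ y$ at $G+K$. The first two items show that $c\sim y$ both at $G+K$ and at $G+J+x$. In particular, $x\succ c$ at $G+K$.

By the last two items, $x\succ c$ also at $G+J+x$, and hence $x\succ y$ there. Removing the copies of $B$ gives (6) for $j+1$.

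**Step 6: conclusion.** Let $|E|\le n$ and $a_E(x)>a_E(y)$. Let $J_1,\dots,J_t$ be the bases of $E$ containing neither world, so that $t\le n-1$. We have

$$x\succ y\quad\text{at }x+J_1+\dots+J_t.\tag{7}$$

For $t=0$ this is R1. For $t\ge1$, multiplying this profile by $t$ gives $\sum_i(x+tJ_i)$, so (7) follows from (6).

Let $E^*$ be obtained from $E$ by replacing each base that contains $x$ but not $y$ with $\{x\}$. Pair each base that contains $y$ but not $x$ with a copy of $\{x\}$. By Lemma 2, $x\succeq y$ on each such pair. At least one copy of $\{x\}$ remains, so (7) and R2 give $x\succ_{E^*}y$.

Restore the original bases one at a time. Lemma 1 gives $x\succ_Ey$. This proves part 1.

### 5.3 Parts 2 and 3

The function $\delta$ of Step 2 does not depend on $n$. Hence an s-SP IC operator equals $\Gamma^\delta$.

Now let $F$ be a faithful, consistent, fair, s-SP rule. We claim that

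$$F(K+M)\cap M\ne\emptyset\qquad\text{for all }K,M.\tag{8}$$

This is clear for $M=W$. Otherwise, fairness shows that $F((W\setminus M)+M)$ meets $M$. So the agent with true base $W\setminus M$ has strong index 0. She must still have index 0 after any report $K$, which is (8). This argument uses two agents only.

By (8) with $M=\{z\}$, Lemma 4 applies. By (8) again, the resulting ranking system satisfies R3. Its operator is therefore an s-SP IC operator, and so equals some $\Gamma^\delta$. Hence $F=\Gamma^\delta_\top$. If $F=\Delta_\top$ for an IC operator $\Delta$, then (1) gives $\Delta=\Gamma^\delta$. This proves part 2.

The operator $\Gamma^\delta$ depends only on the total preorder induced by $\delta$. Conversely, since $\min_{c\ne y}d_\delta(y,c)=\delta(y)$, the relation $\lhd$ of $\Gamma^\delta$ recovers that preorder. So the operators correspond bijectively to the total preorders whose lowest class is not a singleton. There are $B_m-mB_{m-1}$ of these. For $m=4$ this is $75-4\cdot13=23$. ∎

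## 6. Proofs of Theorems C and D

### Theorem C

We first show that (a) implies (8) for $F=\Delta_\top$.

Suppose that $u\in F(K+u)$ for every $u\in M$. Given $z\notin M$, choose $u$ to be $\succeq_z$-maximal in $M$. By Lemma 2, both $M+z$ and $u+z$ tie $u$ and $z$. Hence the three profiles

$$K+M,\qquad K+M+z+u,\qquad K+u$$

compare $u$ and $z$ in the same way, and so $u\succeq_{K+M}z$. As $z$ was arbitrary, $F(K+M)$ meets $M$.

By (a), the supposition holds when $K=\{x\}$. So $F(x+M)$ meets $M$, and by fairness it contains $x$. This holds for all $x$ and $M$, so the supposition holds for every $K$. This proves (8), which immediately gives w-SP of $F$ for two agents.

**(a)⇒(b).** We argue as in [4]. If $F(K'+M)\subseteq K$, then $K$ meets $M$ by (8). Hence $F(K+M)=K\cap M\subseteq K$.

**(b)⇒(a).** Section 5.3 derived (8) from fairness and s-SP for two agents, and (8) includes (a).

**(a)⇒(d).** Let the true base be $\{y\}$. We may assume $y\in\Delta_\mu(E+K')$, since otherwise the report $K'$ gives index 0.

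For $x\ne y$, (8) gives $x\succeq_{K'+x}y$. Add $E+y$ and remove the tie $x+y$. This shows that $x\succeq_{E+y}y$ implies $x\succeq_{E+K'}y$, and likewise for strict preference. Therefore

$$y\in\Delta_\mu(E+y)\subseteq\Delta_\mu(E+K').$$

So the truthful report gives at least as large a value of $i_p$.

**(d)⇒(c).** This is immediate, as is w-SP for complete bases.

**(c)⇒(a).** Suppose $z\succ_{x+y}x$. Consider an agent with true base $\{z\}$ who faces $\{x\}$ under the constraint $\{x,z\}$. She obtains $\{x,z\}$ by reporting truthfully, and $\{z\}$ by reporting $\{y\}$. This contradicts (c). ∎

### Theorem D

Steps 1 and 2 use a standard method for deriving additive scores from consistency; compare [7, 12]. Step 3 shows that IC4 forces the scores to be distances.

**Step 1: each pair is compared additively.** Fix $x\ne y$. For a rational $t=p/q$ with $q>0$, let $\sigma(E,t)$ be $1$, $0$ or $-1$ according as $x\succ y$, $x\sim y$ or $y\succ x$ at $qE+py$. For $p<0$, the term $py$ means $|p|$ copies of $\{x\}$. This is well defined because multiplying a profile does not change its ranking.

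Since $x+y$ is a tie, R2 gives the following rule. If $\sigma(E,t)$ and $\sigma(E',t')$ are both nonnegative, then so is $\sigma(E+E',t+t')$, and it is positive if either of them is. The same holds with the signs reversed.

Also $\sigma(\emptyset,t)=-\operatorname{sign}t$. By the majority postulate, $\sigma(E,\cdot)$ takes both values $1$ and $-1$. Hence there is a real number $v_{xy}(E)$ such that $\sigma(E,t)=1$ for $t<v_{xy}(E)$ and $\sigma(E,t)=-1$ for $t>v_{xy}(E)$. By the rule above, $v_{xy}$ is additive. By construction, $v_{yx}=-v_{xy}$.

If $x\succ_Ey$, the majority postulate gives $\sigma(E,1/N)=1$ for some $N$, so $v_{xy}(E)>0$. The converse holds by definition. Thus

$$x\succ_Ey\iff v_{xy}(E)>0.$$

**Step 2: a common scale.** We have $v_{xy}(\bar y)>0>v_{xy}(\bar x)$, and $v_{xy}(\bar z)=0$ for every other $z$. Put $\rho_{xy}=-v_{xy}(\bar y)/v_{xy}(\bar x)$, so that $\rho_{yx}=1/\rho_{xy}$.

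At the profile $\sum_ur_u\bar u$, with positive integers $r_u$, we have $x\succ y$ iff $r_x/r_y<\rho_{xy}$. If $\rho_{xy}\rho_{yz}\rho_{zx}>1$, suitable integers give $x\succ y\succ z\succ x$. A product below 1 gives the reverse cycle.

So all these products equal 1, and $\rho_{xy}=w_y/w_x$ for some positive numbers $w_u$. Rescale each pair $v_{xy},v_{yx}$ by a positive factor so that $v_{xy}(\bar y)=w_y$ and $v_{xy}(\bar x)=-w_x$.

Suppose that $\tau=v_{xy}(K)+v_{yz}(K)+v_{zx}(K)>0$ for some base $K$ and distinct $x,y,z$. Choose positive reals $t_x,t_y,t_z$ with $v_{xy}(K)+t_y-t_x=\tau/3$, and cyclically. For large $N$, the profile

$$NK+\sum_{u\in\{x,y,z\}}\lfloor Nt_u/w_u\rfloor\,\bar u$$

has a strict cycle, which is impossible. The case $\tau<0$ is symmetric. So $\tau=0$.

Put $v_{xx}=0$, and define $\kappa(y,K)=v_{xy}(K)$ for any $x\in K$. By $\tau=0$ and R1, this does not depend on $x$. It is zero on $K$ and positive outside $K$. Moreover, $v_{xy}(K)=\kappa(y,K)-\kappa(x,K)$ for all $x,y$. Hence $\Delta_\mu(E)$ consists of the minimizers of $\sum_{K\in E}\kappa(\cdot,K)$ on $\mu$.

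**Step 3: the scores are distances.** For $y\notin K$, Lemma 2 says that $y$ ties with the best worlds of $K$ at $K+y$. That is,

$$\kappa(y,K)=\min_{x\in K}\kappa(x,\{y\}).$$

Taking $K=\{x\}$ shows that $d(x,y)=\kappa(x,\{y\})$ is symmetric, so it is a pseudo-distance. The same identity then gives $\kappa(y,K)=d(y,K)$. Thus $\Delta=\Delta^{d,\Sigma}$.

**Step 4: complete bases.** If $d$ is a metric, Theorem C applies. Otherwise $d(y,z)>d(x,y)+d(x,z)$ for some $x,y,z$. For large $N$, and then large $L$,

$$\Delta_\top\big(Nz+(N+1)y+L\{x,y\}\big)=\{x\},$$
$$\Delta_\top\big(Nx+(N+1)y+L\{x,y\}\big)=\{y\}.$$

Replace the copies of $\{z\}$ by $\{x\}$ one at a time. Each index of an agent with true base $\{x\}$ goes from 1 to 0, so it strictly decreases at some step. At that step the false report $\{z\}$ is profitable, with no constraint. ∎

## 7. Proof of Theorem E

**Case 1.** Let $\mathcal G$ be the group of permutations that commute with $F$. It is transitive on $W$. The set $F(\sum_{g\in\mathcal G}gK)$ is nonempty and $\mathcal G$-invariant, so it equals $W$. Hence Lemma 4 applies, and the resulting ranking system commutes with $\mathcal G$.

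Suppose that $y\succ_{K+M}x$ for an $(x,y)$-opposed pair. Let $g\in\mathcal G$ exchange $x$ and $y$. Then $x\succ_{gK+gM}y$. The base $gK$ contains $y$ but not $x$, and $gM$ contains $x$ but not $y$.

- If $F$ is s-SP, Lemma 1 lets us replace $M$ by $gK$ in the first comparison, and $gM$ by $K$ in the second. Both strict preferences then hold at $K+gK$.
- If $F$ is w-SP, the contrapositive of Lemma 1 lets us replace $K$ by $gM$ in the first comparison, and $gK$ by $M$ in the second. Both strict preferences then hold at $M+gM$.

Each case is contradictory. So all opposed pairs are ties, and Lemma 3 gives $F=\mathrm{AV}$.

**Case 2.** By case 1, it suffices to prove that $F$ is faithful. Take $E$ with $F(E)\ne W$. For each world $c$, let $E_c$ be the sum of the permuted copies of $E$ at which $c$ wins. Then $F(E_c)=\{c\}$.

Given $K$, choose $c\in K$ and replace the bases of $E_c$ by $K$ one at a time. Strategy-proofness shows that $F(K)=F(|E_c|K)$ meets $K$, and that it is contained in $K$ if $F$ is s-SP. By neutrality, $F(K)$ is then $K$ or $W$. This settles the s-SP case.

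In the w-SP case, suppose that $F(K)=W\ne K$, and take $c\notin K$. Write the sum of all permuted copies of $E_c$ as $E_c+P$. Then $F(E_c+P)=W$. Replacing the bases of $P$ by $K$ shows that $F(E_c+|P|K)$ meets $K$. But by consistency this set is $\{c\}$, a contradiction. ∎

## 8. Consequences

**Corollary F.** Let $d$ be a pseudo-distance and $n\ge2$. Then $\Delta^{d,\Sigma}$ is s-SP for $n$ agents iff $d=d_\delta$ for a level function $\delta$ with

$$(n-1)\max\delta<n\min\delta.$$

*Proof.* For necessity, put $\delta(x)=\min_{c\ne x}d(x,c)$. This is a level function. By the asymmetry of $\lhd$, of any two worlds one is a nearest neighbour of the other. Hence $d=d_\delta$.

The inequality is trivial if $\delta$ is constant. Otherwise let $b\ne c$ minimize $\delta$ and let $x$ maximize it. At $\{x,c\}+(n-1)c$, the world $x$ has more approvals than $b$. Theorem B gives $x\succ b$, which says that $(n-1)\delta(x)<n\delta(b)$.

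For sufficiency, a world omitted by $r$ bases has total distance between $r\min\delta$ and $r\max\delta$. Also $(r-1)\max\delta<r\min\delta$ for $1\le r\le n$. So Lemma 5(i) holds on profiles of at most $n$ bases, while (ii) always holds. Hence the operator agrees with $\Gamma^\delta$ on these profiles. ∎

If $|W|\ge3$, a level function with values $n$ and $n+1$ gives an operator that is s-SP for $n$ agents but not for $n+1$. So, in contrast with Theorem A, no fixed number of agents suffices to test s-SP.

The Dalal index of [4] is $1-d_H(K,R)/k$. Here $k$ is the number of variables and $d_H(K,R)$ is the least Hamming distance between the two sets. A coalition *manipulates* if its members can change their reports so that each member's index strictly increases.

**Corollary G.** Even without constraints:

1. If $k\ge2$, no IC operator is SP for the Dalal index for three agents.
2. If $|W|\ge3$, then for each of $i_w,i_s,i_p$, every IC operator can be manipulated by a coalition of at most two agents.

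*Proof.* (1) The Dalal index equals 1 iff $i_w=1$. So an operator that is SP for it is w-SP under the same restrictions, and is drastic by Theorem A. Choose worlds with $d_H(x,b)=1$ and $d_H(x,c)=2$. The outcome at $x+c+\{b,c\}$ is $\{c\}$. By reporting $\{b\}$, the first agent obtains $\{b,c\}$, which she prefers.

(2) We may assume that no single agent can manipulate $\Delta_\top$.

For $i_w$ and $i_p$, the operator is then drastic. For distinct $x,b,c$, the outcome at $x+b+2c$ is $\{c\}$. If the first two agents both report $\{x,b\}$, it becomes $\{x,b,c\}$, and both gain.

For $i_s$, the operator is some $\Gamma^\delta$. Let $b\ne c$ minimize $\delta$, and let $x$ be a third world. By Lemma 5, the outcome at $\{x,b\}+\{x,c\}+\{b,c\}$ contains $b$ and $c$. So the first two agents have index 0. If both report $\{x\}$, the outcome is $\{x\}$, and both gain. ∎

**Scope.** Theorems A and B settle unrestricted strategy-proofness for all IC operators, with and without constraints. Three restricted cases are not given exact characterizations here:

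- $i_w$ and $i_p$ for two agents without constraints;
- $i_s$ for a fixed number $n\ge3$ of agents without constraints;
- $i_w$ for complete bases, when the majority postulate fails.
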